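\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Dynamic Competitive Persuasion via Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two senders with persistent binary types compete, through disclosure, for a new receiver each period. \citet{whit} states that this game has a unique subgame perfect equilibrium, which is Markovian and makes payoffs linear in posteriors. We give a short, self-contained proof. One integral delivers both existence and uniqueness, and no differential equation is solved. Uniqueness needs one qualification, which we make exact: once a sender is revealed to be the low type, her rival may use any signal that keeps her own posterior positive.
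\end{abstract}

\noindent\textbf{\textit{JEL Classifications:}} C72; C73; D83

\section{Introduction}

Why should senders who compete forever have only one way to behave? In the model of \citet{whit}, each of two senders repeatedly discloses information about her own binary type, and each period's receiver picks the sender who looks better. The main theorem about this game (Theorem 2.2 there) says that the subgame perfect equilibrium is unique, depends only on current beliefs, and makes each sender's payoff linear in her posterior. We give a new proof, for every discount factor and every pair of priors.\footnote{That paper also states a folk theorem for a different game, in which the senders set prices. We do not treat that game.}

The existing argument has three parts. It finds the value by computing a deviator's payoff in four regimes. It then argues that any equilibrium payoff function must be linear, by ruling out atoms, gaps and mismatched supports as in the one-period analysis of \citet{bc}. Last, it solves the differential equations that linearity imposes, subject to boundary conditions. The second and third parts are only outlined there.

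Our argument rests on one observation. Against a distribution whose cdf is proportional to $w^\gamma$, the payoff from a posterior $w$ in its support is an affine function plus a multiple of $w^\gamma$. With discount factor $\delta$, the multiple vanishes at $\gamma=1/\sqrt{1-\delta}$, and this exponent gives the equilibrium. It vanishes at no larger exponent, and the larger exponents give uniqueness, because they force any two equilibrium distributions to have the same high moments. We never need to work out the shape of an unknown equilibrium distribution, and one argument covers both the sender who is ahead and the sender who is behind.

The theorem cannot hold entirely without qualification. If one sender's prior is $0$, the other wins forever as long as her own posterior stays positive, and she usually has many ways to arrange this. We show that this is the only multiplicity. It has no effect on payoffs or on whom the receivers select.

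\subsection{Related Literature}

The model, the value and the formulas for the equilibrium distributions are due to \citet{whit}, as is the reduction to a one-period game. Our contribution is the proof, above all that of uniqueness, and the exact description of the exception.

The one-period persuasion game is solved by \citet{bc}. It is a Lotto game with a common cap. \citet{hart} solves Lotto games with caps, and \citet{amir} studies the uniqueness of their optimal strategies. Without a cap, the symmetric game appears in \citet{bell80}, and \citet{bell88} allow payoffs that depend on the ratio of the two realizations, as ours do. Bounding the payoff by a line is the usual way to verify optimality in these games. \citet{koes} study multistage disclosure by two designers ahead of a single decision.

Our general tools are classical. The passage between the dynamic game and a one-period game is that of \citet{shapley}. The supporting line in our uniqueness proof is the concavification of \citet{am} and \citet{kg}. The idea that one player's diffuse optimal strategy can force uniqueness for the other goes back at least to \citet{gg}, and moments have long been used to study games on the unit square \citep{karlin}. We prove what we need, and assume no result from these works.

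\section{The Game}

There are two senders with independent binary types and a common discount factor $\delta\in[0,1)$. Period $t=0,1,\dots$ begins in a \textit{state} $(x_t,y_t)\in[0,1]^2$, which lists the probabilities that senders $1$ and $2$ are the high type. Let $\mathcal F_p$ be the set of distributions on $[0,1]$ with mean $p$. The senders simultaneously choose $F\in\mathcal F_{x_t}$ and $G\in\mathcal F_{y_t}$, and the posteriors $x_{t+1}\sim F$ and $y_{t+1}\sim G$ are drawn independently. The sender with the higher posterior earns $1$ and the other earns $0$, with ties broken by a fair coin. Choices and posteriors are public. A strategy is a Borel map from histories to feasible distributions.\footnote{As in \citet{whit}, strategies are pure. If a sender may randomize over distributions, our statements and proofs apply to the average distribution she chooses at each history.}

It helps to center payoffs. Sender $1$'s \textit{score} is
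\[
(1-\delta)\,\mathbb E\sum_{t\ge0}\delta^t\sgn(x_{t+1}-y_{t+1}),
\]
and sender $2$'s score is its negative. Scores in subgames are defined in the same way. A sender whose score is $s$ has average discounted payoff $(1+s)/2$.

\subsection{Analysis of the Game}

The value of the game will turn out to be
\[
v(x,y)\coloneqq\frac{x-y}{\max\{x,y\}},\qquad v(0,0)\coloneqq0 .
\]
If play is worth $v$ from tomorrow on, a sender whose posterior today is $w$, and whose rival's is $z$, scores
\[
K(w,z)\coloneqq(1-\delta)\sgn(w-z)+\delta v(w,z)=
\begin{cases}
1-\delta z/w, & w>z,\\
0, & w=z,\\
\delta w/z-1, & w<z.
\end{cases}
\]
This function is bounded, nondecreasing in $w$, and antisymmetric: $K(w,z)=-K(z,w)$. A measure in either argument of $K$ means that we integrate that argument against it. By Fubini's theorem, $K(A,B)=-K(B,A)$ for all finite signed measures $A$ and $B$. We write $\Delta_w$ for the point mass on $w$.

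We next define the equilibrium distributions. Put $\beta\coloneqq\sqrt{1-\delta}$ and $\mu\coloneqq1/(1+\beta)$. For $0<\xi<1$, let
\[
m\coloneqq
\begin{cases}
\xi, & \xi\le\mu,\\[2pt]
\dfrac{1-\xi}{1-\delta\xi}, & \xi>\mu,
\end{cases}
\qquad\quad b\coloneqq(1+\beta)m,\qquad\quad a\coloneqq\frac{\xi-m}{1-m}.
\]
The fraction $(1-\xi)/(1-\delta\xi)$ is strictly decreasing in $\xi$ and equals $\mu$ at $\xi=\mu$. So $a=0$ and $0<b\le1$ when $\xi\le\mu$, while $0<a<1$ and $0<b<1$ when $\xi>\mu$. Let $U_\gamma$ be the distribution on $[0,b]$ with cdf $(w/b)^\gamma$. Then $U\coloneqq U_{1/\beta}$ has mean $m$, so that
\[
P\coloneqq(1-a)U+a\Delta_1
\]
has mean $\xi$. Its support $S$ is $[0,b]$ if $a=0$, and $[0,b]\cup\{1\}$ if $a>0$. For $\xi=1$, set $P\coloneqq\Delta_1$ and $S\coloneqq\{0,1\}$.

All of our computations are in the following lemma. Its proof, like the others, is in the appendix.

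\begin{lemma}\label{lem}
If $0<\xi<1$, $\gamma>1$ and $0\le w\le b$, then
\begin{equation}\label{power}
K(w,U_\gamma)=-1+\frac{\delta\gamma}{\gamma-1}\,\frac wb+c_\gamma\Big(\frac wb\Big)^{\gamma},
\qquad\text{where}\quad c_\gamma\coloneqq\frac{2(\beta^2\gamma^2-1)}{\gamma^2-1}.
\end{equation}
If $0<\xi\le1$ and $0\le w\le 1$, then
\begin{equation}\label{line}
K(w,P)\le \frac w\xi-1,\qquad\text{with equality if and only if } w\in S .
\end{equation}
\end{lemma}

In a state $(x,y)\ne(0,0)$, take $\xi=\max\{x,y\}$. The sender with prior $p\in\{x,y\}$ will choose
\[
Q_p\coloneqq\Big(1-\frac p\xi\Big)\Delta_0+\frac p\xi P\ \in\ \mathcal F_p .
\]
In state $(0,0)$ both senders must choose $Q_0\coloneqq\Delta_0$. In any other state, since $K(w,0)=1$ for $w>0$, \eqref{line} gives
\begin{equation}\label{L}
K(w,Q_p)\le L_p(w)\coloneqq 1-\frac p\xi+\frac p\xi\Big(\frac w\xi-1\Big),
\qquad\text{with equality on } S\setminus\{0\}.
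\end{equation}
The inequality is strict outside $S$ when $p>0$. Because one of $x$ and $y$ equals $\xi$, we also have
\begin{equation}\label{val}
L_y(x)=v(x,y)\qquad\text{and}\qquad L_x(y)=v(y,x).
\end{equation}

Call $F\in\mathcal F_x$ \textit{secure} for sender $1$ in state $(x,y)$ if $K(F,G)\ge v(x,y)$ for every $G\in\mathcal F_y$. Define security for sender $2$ by exchanging $x$ and $y$. For $G\in\mathcal F_y$, \eqref{L} and \eqref{val} yield $K(Q_x,G)=-K(G,Q_x)\ge-L_x(y)=v(x,y)$. Hence $Q_x$ is secure, and likewise so is $Q_y$. In state $(0,0)$ this is trivial. The existence of secure choices settles the dynamic part of the problem.

\begin{proposition}\label{prop}
A strategy profile is a subgame perfect equilibrium if and only if both senders' choices are secure after every history. In any such equilibrium, sender $1$'s score from a history with state $(x,y)$ is $v(x,y)$.
\end{proposition}

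It remains to find all of the secure choices.

\begin{theorem}\label{thm}
For any $\delta\in[0,1)$ and any initial priors, a strategy profile is a subgame perfect equilibrium if and only if the following hold after every history, where $(x,y)$ is the current state.
\begin{enumerate}[label=(\roman*),noitemsep]
\item If $x>0$ and $y>0$, senders $1$ and $2$ choose $Q_x$ and $Q_y$.
\item If exactly one prior is positive, the sender with that prior puts no mass on $0$.
\end{enumerate}
Thus the Markov profile $(Q_x,Q_y)$ is a subgame perfect equilibrium, and it is the only one up to the choices in (ii). In it, each sender's distribution gives her rival a payoff that is linear in the rival's posterior on $S\setminus\{0\}$ and lies weakly below that line elsewhere.
\end{theorem}

Here is the idea. Suppose that $F$ is secure, and consider the signed measure $D=F-Q_x$, which has zero mass and zero mean. The rival's distribution $Q_y$ is a best reply to both $F$ and $Q_x$, so $K(\cdot,D)$ is affine on $S\setminus\{0\}$. Antisymmetry, applied to the pairs $(D,D)$ and $(P,D)$, shows that this affine function is zero. Applied to the pair $(U_n,D)$, it then shows through \eqref{power} that the $n$th moment of $D$ is zero for all large $n$. So $D=0$.

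\begin{remark}
The freedom in (ii) is real. In a state $(x,0)$ with $0<x<1$, both $P$ and $\Delta_x$ are equilibrium choices. Such states occur on path: if $0<y_0<x_0<1$, one is reached after the first period with probability $(1-a)(1-y_0/x_0)$. From then on sender $1$ is selected in every period, in every equilibrium. If the game is regarded as over once it is decided in this way, the equilibrium is unique without qualification.
\end{remark}

\section{Discussion}

Existence and uniqueness both come from the coefficient $c_\gamma$ in \eqref{power}. The equilibrium is the power law at which it vanishes. Every steeper power law serves as a test that detects one moment of a competing candidate.

Geometric discounting plays little role, because $v$ does not depend on $\delta$. Suppose that the periods of a finite or infinite horizon carry summable weights $\pi_t>0$, and put $\delta_t\coloneqq\sum_{s>t}\pi_s\big/\sum_{s\ge t}\pi_s\in[0,1)$. The proof of Proposition \ref{prop} goes through with $\delta_t$ in place of $\delta$ in period $t$, and the rest of the argument concerns one period at a time. So Theorem \ref{thm} holds with this substitution. In particular, it covers the finite-horizon game mentioned by \citet{whit}.

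\appendix

\section{Omitted Proofs}

\subsection{Lemma \ref{lem} Proof}
\begin{proof}
Both sides of \eqref{power} equal $-1$ at $w=0$. For $0<w\le b$, write $u=(w/b)^\gamma$. Then
\begin{align*}
K(w,U_\gamma)&=2u-1-\frac\delta w\int_0^w z\,dU_\gamma(z)+\delta w\int_w^b\frac{dU_\gamma(z)}{z}\\
&=2u-1-\frac{\delta\gamma}{\gamma+1}\,u+\frac{\delta\gamma}{\gamma-1}\Big(\frac wb-u\Big),
\end{align*}
which is \eqref{power}.

Taking $\gamma=1/\beta$ gives $K(w,U)=w/m-1$ on $[0,b]$. (If $\delta=0$, then $U$ is uniform on $[0,2m]$ and this is immediate.) For $w>b$,
\[
K(w,U)=1-\frac{\delta m}{w}=\frac wm-1-\frac{(w-b)\big(w-(1-\beta)m\big)}{mw}<\frac wm-1 .
\]
This proves \eqref{line} for $\xi\le\mu$, where $P=U$ and $m=\xi$.

If $\mu<\xi<1$, we have
\[
1-\xi=m(1-\delta\xi),\qquad 1-m=\xi(1-\delta m),\qquad 1-a=\frac{1-\xi}{1-m}.
\]
So for $w<1$,
\[
K(w,P)\le(1-a)\Big(\frac wm-1\Big)+a(\delta w-1)
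=\frac{(1-\delta\xi)+\delta(\xi-m)}{1-m}\,w-1=\frac w\xi-1,
\]
with equality exactly when $w\le b$. At the top, $K(1,P)=(1-a)(1-\delta m)=1/\xi-1$.

If $\xi=1$, then $K(w,P)=\delta w-1$ for $w<1$ and $K(1,P)=0$, which again gives \eqref{line}.
\end{proof}

\subsection{Proposition \ref{prop} Proof}
\begin{proof}
Start from any history and call its date $0$. If sender $1$ always chooses securely, then whatever sender $2$ does,
\[
v(x_t,y_t)\le\mathbb E_t\big[(1-\delta)\sgn(x_{t+1}-y_{t+1})+\delta v(x_{t+1},y_{t+1})\big]
\]
for every $t$, where $\mathbb E_t$ conditions on the history at date $t$. Iterating, and using $|v|\le1$ and $\delta<1$, shows that her score is at least $v(x_0,y_0)$. In the same way, sender $2$ holds that score to at most $v(x_0,y_0)$ by always choosing securely. Hence a profile of secure choices is subgame perfect. Moreover, each sender can always switch to her secure Markov strategy, so in every subgame perfect equilibrium the score after every history is $v$ of the current state.

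Conversely, suppose that a subgame perfect equilibrium tells sender $1$ to choose $F$ at a history with state $(x,y)$. If sender $2$ chooses $G\in\mathcal F_y$ there and conforms afterward, all continuation scores are given by $v$, so sender $1$ scores $K(F,G)$. This deviation is unprofitable, so $K(F,G)\ge v(x,y)$. Thus $F$ is secure, and the same holds for sender $2$'s choice.
\end{proof}

\subsection{Theorem \ref{thm} Proof}
\begin{proof}
The claim about linear payoffs is \eqref{L}. By Proposition \ref{prop} and symmetry, we need only find sender $1$'s secure choices. If $x=0$, she has just one choice. If $x>0=y$, then $K(F,\Delta_0)=1-F(\{0\})$ and $v(x,0)=1$, which gives (ii). So let $x,y>0$ and let $F$ be secure. We show that $F=Q_x$.

\medskip\noindent\textit{Step 1: $F$ is concentrated on $S$.} By security, \eqref{L} and \eqref{val},
\[
v(x,y)\le K(F,Q_y)\le L_y(x)=v(x,y).
\]
Equality therefore holds throughout. Since \eqref{L} is strict outside $S$, we get $F(S)=1$. If $\xi=1$, then $S=\{0,1\}$, the mean determines $F$, and we are done. Assume from now on that $\xi<1$.

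\medskip\noindent\textit{Step 2: $K(\cdot,F)$ is affine on $S\setminus\{0\}$.} The function $\phi(p)\coloneqq\sup_{G\in\mathcal F_p}K(G,F)$ is bounded and concave on $[0,1]$, and $\phi(p)\ge K(p,F)$. Let $\lambda$ be a supporting line of $\phi$ at $y\in(0,1)$. Security and Step 1 give $\lambda(y)=\phi(y)=K(Q_y,F)$. So $\lambda-K(\cdot,F)$ is nonnegative and has integral zero against $Q_y$. It therefore vanishes on a dense subset of $(0,b)$, and also at $1$ if $a>0$. Any $w\in(0,b]$ is a limit from below of points in that subset, and $K(\cdot,F)$ is nondecreasing, so $K(w,F)\ge\lambda(w)$. Hence $K(\cdot,F)=\lambda$ on $S\setminus\{0\}$.

\medskip
Now put $D\coloneqq F-Q_x$ and $\psi(w)\coloneqq K(w,D)$. The signed measure $D$ is concentrated on $S$ and integrates every affine function to zero. By Step 2 and \eqref{L}, $\psi$ agrees on $S\setminus\{0\}$ with the affine function $\ell\coloneqq\lambda-L_x$.

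\medskip\noindent\textit{Step 3: $\ell=0$.} Let $d\coloneqq D(\{0\})$, so that $D((0,1])=-d$. For $z>0$, $K(0,z)=-1$ and $K(w,z)\to-1$ as $w\downarrow0$. Also, $K(0,0)=0$ and $K(w,0)=1$ for $w>0$. So $\psi(0)=d$ and, by dominated convergence, $\ell(0)=\lim_{w\downarrow0}\psi(w)=2d$. Antisymmetry gives
\[
0=K(D,D)=\int\psi\,dD=\int(\psi-\ell)\,dD=(d-2d)\,d=-d^2 .
\]
Thus $d=0$ and $\ell(0)=0$. Next, $P$ has mean $\xi$ and is concentrated on $S\setminus\{0\}$, so by \eqref{line},
\[
\ell(\xi)=K(P,D)=-K(D,P)=-\int\Big(\frac w\xi-1\Big)\,dD(w)=0 .
\]
An affine function with two zeros is zero.

\medskip\noindent\textit{Step 4: $D=0$.} If $a>0$, then
\[
0=\psi(1)=\int(1-\delta z)\,dD(z)-(1-\delta)D(\{1\})=-(1-\delta)D(\{1\}).
\]
So $D$ is concentrated on $[0,b]$, whether or not $a>0$. Fix an integer $N>1/\beta$. For every integer $n\ge N$, Step 3 and \eqref{power} give
\[
0=\int\psi\,dU_n=-K(D,U_n)=-c_n\int\Big(\frac wb\Big)^n dD(w),
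\]
and $c_n>0$. The signed measure $w^N\,dD(w)$ therefore integrates every polynomial to zero. By the Weierstrass approximation theorem it is the zero measure, so $D$ vanishes on $(0,b]$. As $d=0$, we conclude that $F=Q_x$.
\end{proof}

\end{document}
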